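\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{solvable}}
\newtheorem*{introB}{Theorem \ref{Lspace}}
\newtheorem*{introC}{Theorem \ref{knots}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Knots and $\Z/2$-homology spheres with simple $SL(2,\C)$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Z/2$-homology 3-sphere whose fundamental group has a non-cyclic solvable quotient admits an irreducible representation in $SL(2,\C)$. It follows that every $\Z/2$-homology sphere which is not an instanton L-space admits such a representation. This is the complex analogue, for first homology of odd order, of a conjecture of Zhang.

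An equivariant version applies to knots. If every irreducible meridian-traceless $SL(2,\C)$-representation of a knot $K$ is binary dihedral, then these representations are automatically non-degenerate, and $I^\natural(K)$ is free abelian of rank $\det(K)$. For $SU(2)$ in place of $SL(2,\C)$, we reduce both non-degeneracy problems to closed hyperbolic orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns knots and 3-manifolds which have no 2-dimensional representations beyond those forced by their homology. Zentner \cite{Z1} calls a knot $SU(2)$-simple if its meridian-traceless $SU(2)$-representations are all binary dihedral. We use the complex analogue as well.

\begin{definition}
A knot $K\subset S^3$ is $SL(2,\C)$-simple if every irreducible representation of its group in $SL(2,\C)$ with traceless meridians is conjugate into the normaliser of the diagonal subgroup.
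\end{definition}

Two-bridge knots have this property. So do the knots $L(T(p,q),T(r,s))$ of \cite{Z1}, whose branched double covers are Motegi's manifolds \cite{Motegi}.

Zentner expects that $I^\natural(K)$ has rank $\det(K)$ whenever $K$ is $SU(2)$-simple. The corresponding conjecture for closed manifolds is due to Zhang \cite[Conjecture 4]{Zhang}: a rational homology sphere without irreducible $SU(2)$-representations should be an L-space. In instanton homology both statements are known under an additional hypothesis, namely that the dihedral, respectively abelian, representations are non-degenerate \cite{Z1,BS}. Such a hypothesis still appears in recent work \cite{Bascape}. The difficulty is that a degenerate representation may be isolated and yet contribute a large amount of Floer homology.

We remove the hypothesis for $SL(2,\C)$, for knots and for $\Z/2$-homology spheres. Degeneracy means that a certain abelian cover has infinite first homology. We show that the first homology of the maximal abelian cover vanishes altogether.

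\begin{introA}
Let $Y$ be either a $\Z/2$-homology sphere without irreducible $SL(2,\C)$-representations, or the branched double cover of an $SL(2,\C)$-simple knot. Then every solvable quotient of $\pi_1(Y)$ is cyclic. Equivalently, $H_1(Y;\Z)$ is cyclic and the maximal abelian cover of $Y$ is an integer homology sphere.
\end{introA}

Irreducible $SL(2,\C)$-representations are known to exist for integer homology spheres other than $S^3$, by Zentner \cite{Z2}. Ghosh, Sivek and Zentner \cite{GSZ} extended this, with the evident exceptions, to manifolds whose first homology has exponent $2$ or $3$; see also \cite{GSZ2}. Theorem \ref{solvable} gives existence whenever $H_1(Y;\Z)$ is a non-cyclic group of odd order. It also shows that a $\Z/2$-homology sphere with only abelian $SL(2,\C)$-characters has only abelian $SL(2,\C)$-representations. For branched double covers of knots this was left open by Nagasato \cite[Section 7]{Nagasato}.

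The consequences for Floer homology are the following.

\begin{introB}
Let $Y$ be a $\Z/2$-homology sphere with $\dim I^\#(Y;\C)>|H_1(Y;\Z)|$. Then there is an irreducible representation $\pi_1(Y)\to SL(2,\C)$.
\end{introB}

\begin{introC}
If $K$ is $SL(2,\C)$-simple, then all its meridian-traceless $SU(2)$-representations are non-degenerate, and $I^\natural(K)\cong\Z^{\det(K)}$.
\end{introC}

We do not settle the original $SU(2)$ problems. For those, Theorem \ref{compact} shows that any degenerate example leads to a degenerate example which is a closed hyperbolic orbifold.

The proof is a descent. We cut $Y$ into geometric pieces and close up each piece by Dehn filling along classes dictated by homology. Irreducible representations of a filled piece extend to $Y$. Conversely, a non-abelian affine representation of $\pi_1(Y)$, over any field, is carried by a single filled piece. This piece has to be hyperbolic, and filling lowers its volume, so repeating the construction ends at a closed hyperbolic orbifold.

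Passing to homologically determined fillings is the counterpart, for representations, of the pinch maps used in \cite{Z2,GSZ}. A descent through such fillings, ending by a theorem of Rong, also occurs in \cite{GSZ}. Here we allow orbifold fillings, follow affine representations through the descent, and carry along the covering involution.

\section{Odd orbifolds}\label{odd}

Throughout, $P$ denotes $SO(3)$ or $PSL(2,\C)$, acting on $S^2=\C P^1$, and $\widetilde P$ denotes its double cover. Fundamental groups of orbifolds are taken in the orbifold sense, and $H_1$ denotes their abelianisation. The underlying space of an orbifold $O$ is $|O|$.

\begin{definition}
An odd orbifold is a closed, connected, orientable 3-orbifold $O$ whose singular set is a possibly empty link and for which $H_1(O)$ is finite of odd order. An odd pair $(O,\tau)$ consists of an odd orbifold and a map $\tau$ which is either the identity, or an orientation-preserving involution of $O$ acting as $-1$ on $H_1(O)$.
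\end{definition}

The basic examples are $(Y,\mathrm{id})$ for a $\Z/2$-homology sphere $Y$, and the branched double cover $\Sigma_2(K)$ of a knot with its covering involution. For an odd pair we write
\[
G=\pi_1(O),\qquad \Gamma=\pi_1(O/\tau).
\]
Let $\eps:\Gamma\to\{\pm1\}$ be the homomorphism with kernel $G$, and let $\Z_\eps$ be the associated $\Gamma$-module.

\begin{lemma}\label{basic}
Let $(O,\tau)$ be an odd pair.
\begin{enumerate}
\item The meridian of a singular circle of order $n$ has order $n$ in $H_1(O)$. In particular $n$ is odd.
\item Every closed, connected, orientable 2-suborbifold of $O$ separates. If its Euler characteristic is non-negative, it is a sphere, a sphere with two cone points of equal order, or a torus.
\item Every representation $G\to P$ lifts uniquely to $\widetilde P$.
\item The natural map $H_1(G)\to H_1(\Gamma;\Z_\eps)$ is an isomorphism.
\end{enumerate}
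\end{lemma}

\begin{proof}
The manifold $|O|$ is a $\Z/2$-homology sphere, since its first homology is a quotient of $H_1(O)$. The meridians of the singular link are therefore linearly independent in the homology of its exterior, which gives (1).

Every closed surface in $|O|$ separates, so it meets each singular circle an even number of times. Its cone orders are thus odd and occur in pairs. This gives (2).

The local groups have odd order, so the classifying space of the orbifold $O$ has the same $\Z/2$-cohomology as $|O|$. Hence $H^1(G;\Z/2)=H^2(G;\Z/2)=0$, which gives (3).

For (4) we may assume $\tau\neq\mathrm{id}$. The group $\Gamma/G=\Z/2$ acts trivially on $H_1(G)\otimes\Z_\eps$, so there is an exact sequence
\[
H_2(\Z/2;\Z_\eps)\to H_1(G)\to H_1(\Gamma;\Z_\eps)\to H_1(\Z/2;\Z_\eps).
\]
The first group has order two, the second has odd order, and the last is zero.
\end{proof}

\begin{definition}
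A representation $\rho:\Gamma\to P$ is essential if $\rho(G)$ fixes no point of $S^2$. The pair $(O,\tau)$ is $P$-simple if there is no essential representation.
\end{definition}

\begin{lemma}\label{essential}
\begin{enumerate}
\item The pair $(O,\mathrm{id})$ is $P$-simple if and only if $G$ has no irreducible representation in $\widetilde P$.
\item If $\rho:G\to P$ fixes no point of $S^2$ and its conjugacy class is $\tau$-invariant, then $\rho$ extends to $\Gamma$.
\item If a knot $K$ is $\widetilde P$-simple, then $(\Sigma_2(K),\tau)$ is $P$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{basic}(3).

In (2), an element centralising $\rho(G)$ also centralises the lift of $\rho$, because the lift is unique. By Schur's lemma the centraliser is trivial. If $t\in\Gamma\setminus G$, choose $J\in P$ with $\rho(tgt^{-1})=J\rho(g)J^{-1}$ for all $g\in G$. Then $J^2=\rho(t^2)$, and we can put $\rho(t)=J$.

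In (3), $\Gamma$ is the knot group modulo the square of a meridian. An essential representation sends meridians to elements of order exactly two, as they generate. It lifts to an irreducible meridian-traceless representation of the knot group. Suppose its image normalises a maximal torus. Then either all meridians lie in the torus or none does. In both cases $G$ maps into the torus and fixes a point, a contradiction.
\end{proof}

\section{Filling the geometric pieces}\label{filling}

We use the geometrisation theorem for 3-manifolds and 3-orbifolds in the following form; see \cite{BLP,BMP,KL}.

\begin{theorem}\label{geometrisation}
A closed, connected, orientable 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold. It can be cut along finitely many disjoint orientable 2-suborbifolds, each spherical or Euclidean and incompressible, with the following result. Once the spherical boundary components are capped off by quotients of balls, each piece is hyperbolic of finite volume, or Seifert fibred, or closed and modelled on $S^3$, $\R^3$, $S^2\times\R$ or $\mathrm{Sol}$.
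\end{theorem}

Let $(O,\tau)$ be an odd pair. By Lemma \ref{basic}(2), neither $O$ nor $O/\tau$ contains a bad 2-suborbifold. Decompose $O/\tau$ as in the theorem and lift the decomposition to $O$. Each cutting suborbifold $F\subset O$ separates $O$ into two \emph{sides}, and $C_F=\pi_1(F)$ is finite cyclic or $\Z^2$.

The dual graph is thus a finite tree $T$. The map $\tau$ acts on $T$ without inverting edges, since the cutting suborbifolds of $O/\tau$ are two-sided. Its fixed set $T^\tau$ is a non-empty subtree, and $T/\tau$ is again a tree. For a vertex $v$ of $T$, let $X_v$ be the corresponding piece of $O$ with its spherical boundary capped off, and put $G_v=\pi_1(X_v)$.

Fix $v$ and a cutting suborbifold $F$ adjacent to it. Its image $\overline F$ separates $O/\tau$. Let $\Gamma_F$ be the fundamental group of the side of $\overline F$ facing away from $v$, and put $D_F=\pi_1(\overline F)$. We define a subgroup $K_F\subset C_F$, depending also on $v$, in two cases.
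\begin{enumerate}
\item[(I)] If $\eps$ is trivial on $D_F$, then $D_F=C_F$, and we put
\[
K_F=\ker\bigl(C_F\to H_1(\Gamma_F;\Z_\eps)\bigr).
\]
\item[(II)] Otherwise $C_F$ has index two in $D_F$, and the side $W$ of $F$ facing away from $v$ is $\tau$-invariant. We put
\begin{equation}\label{ordinary}
K_F=\ker\bigl(C_F\to H_1(W)\bigr).
\end{equation}
\end{enumerate}
Formula \eqref{ordinary} also holds in case (I), except when $v\notin T^\tau$ and $F$ leads from $v$ towards $T^\tau$.

In every case $K_F$ dies in $H_1(O)$, by Lemma \ref{basic}(4). If $F$ is spherical, then $K_F$ is trivial by Lemma \ref{basic}(1). If $F$ is a torus, then $K_F$ has rank one by Poincar\'e--Lefschetz duality with rational coefficients, twisted by $\eps$ in case (I). So $K_F$ is generated by $n\lambda$ for a slope $\lambda$ and some $n\geq1$. We attach to $F$ a solid torus with meridian $\lambda$ and with core of cone order $n$. Doing so for every boundary torus of $X_v$ gives a closed orbifold $O_v$ with
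\[
\pi_1(O_v)=G_v/\langle\!\langle K_F\rangle\!\rangle,
\]
where $F$ runs over the cutting suborbifolds adjacent to $v$.

If $v\notin T^\tau$ or $\tau=\mathrm{id}$, put $\tau_v=\mathrm{id}$. Otherwise $\tau$ permutes the groups $K_F$, and on each invariant boundary torus it is conjugate to a translation or to $x\mapsto-x$. It therefore extends to an involution $\tau_v$ of $O_v$.

\begin{lemma}\label{injects}
The inclusion of the piece induces an injection $H_1(O_v)\to H_1(O)$. In particular $(O_v,\tau_v)$ is an odd pair.
\end{lemma}

\begin{proof}
If $v\in T^\tau$, the Mayer--Vietoris sequence in $O$ shows that the kernel of $H_1(G_v)\to H_1(O)$ is generated by the groups \eqref{ordinary}. The resulting injection is $\tau$-equivariant. If $v\notin T^\tau$, use the Mayer--Vietoris sequence in $O/\tau$ with coefficients $\Z_\eps$, together with Lemma \ref{basic}(4).
\end{proof}

\begin{prop}\label{transfer}
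If $(O,\tau)$ is $P$-simple, then so is $(O_v,\tau_v)$ for every vertex $v$.
\end{prop}

\begin{proof}
Take an essential representation for $(O_v,\tau_v)$, and let $\rho$ be its restriction to the corresponding piece of $O/\tau$. By van Kampen's theorem, it suffices to extend $\rho|_{D_F}$ over $\Gamma_F$ for every adjacent $F$. The result is essential because $\rho(G_v)$ has no fixed point.

By Lemma \ref{basic}(3) applied to $O_v$, the group $\rho(C_F)$ is the image of an abelian subgroup of $\widetilde P$. It therefore lies in a maximal connected abelian subgroup $A\subset P$. This subgroup is isomorphic to $S^1$, $\C^*$ or $\C$. It is divisible, and it is unique unless $\rho(C_F)$ is trivial.

In case (I), $\rho|_{C_F}$ kills $K_F$. By divisibility it is the restriction of a class in
\[
\Hom(H_1(\Gamma_F;\Z_\eps),A)=H^1(\Gamma_F;A\otimes\Z_\eps).
\]
A cocycle in this class defines a homomorphism $\Gamma_F\to A\rtimes\Z/2$ extending $\rho|_{C_F}$, where $\Z/2$ acts by inversion. Some involution in $P$ inverts $A$, so $A\rtimes\Z/2$ is a subgroup of $P$.

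In case (II), choose $t\in D_F\setminus C_F$ and put $J=\rho(t)$. Let $H=H_1(W)$, let $C\subset H$ be the image of $C_F$, and let $f:C\to A$ be induced by $\rho$. The group $\Gamma_F/[\pi_1W,\pi_1W]$ is generated by $H$ and $t$, with $t^2\in C$. It is enough to extend $f$ to $H$ so that
\begin{equation}\label{equivariant}
f(\tau h)=Jf(h)J^{-1}.
\end{equation}
If $f$ is trivial, extend it trivially. Otherwise $J$ normalises $A$. Since $J^2\in A$, it acts on $A$ as the identity or as inversion.

The group $H/C$ is a quotient of $H_1(O)$, so it has odd order and $\tau$ acts on it as $-1$. Put $H^-=\{h\in H:\tau h=-h\}$. For every $h$ we have $h-\tau h\in H^-$ and $h-\tau h\equiv2h$ modulo $C$. Hence $H=C+H^-$, and $C\cap H^-$ has odd index in $H^-$.

Now $f$ maps $C\cap H^-$ into the subgroup $A^-\subset A$ inverted by $J$. This subgroup is either $A$ or of order at most two. In both cases $f|_{C\cap H^-}$ extends to a homomorphism $H^-\to A^-$. Together with $f$, this defines an extension to $H$ satisfying \eqref{equivariant}.
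\end{proof}

\section{Affine representations are carried by one piece}\label{localising}

Call a side $W$ of a cutting suborbifold $F$ \emph{small} if $C_F\to H_1(W)$ is onto.

\begin{lemma}\label{small}
Let $(O,\tau)$ be $P$-simple. Then every cutting suborbifold has a small side. If the corresponding edge is not in $T^\tau$, then the side facing away from $T^\tau$ is small.
\end{lemma}

\begin{proof}
The cokernel of $C_F\to H_1(W)$ is a quotient of $H_1(O)$. So if $W$ is not small, there is an epimorphism $\pi_1(W)\to\Z/p$ killing $C_F$, for some odd prime $p$.

Suppose first that the edge is not in $T^\tau$ and that the side $W$ facing away from $T^\tau$ is not small. Then $W$ embeds in $O/\tau$. Using the epimorphism on $W$ and $\eps$ on its complement, we obtain an epimorphism $\Gamma\to\Z/p*\Z/2$. Represent the two factors by rotations whose axes make an angle $\pi/4$. The image of $G$ then contains two rotations of order $p$ with perpendicular axes, so the representation is essential.

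Now suppose that the edge is in $T^\tau$ and that neither side is small. If $\tau=\mathrm{id}$, we obtain an epimorphism $G\to\Z/p*\Z/q$, and we represent the factors by rotations about different axes. If $\tau\neq\mathrm{id}$, then $\tau$ acts as $-1$ on both cokernels. The groups of the two sides in $O/\tau$ therefore map onto dihedral groups of orders $2p$ and $2q$, with $D_F$ mapping through $\eps$ to a subgroup of order two. Represent this subgroup by a half-turn, and represent $\Z/p$ and $\Z/q$ by rotations about two different axes perpendicular to the axis of the half-turn. In both cases the representation is essential.
\end{proof}

For a field $k$, let $\Aff(k)$ be the group of maps $z\mapsto az+b$ with $a\in k^*$ and $b\in k$. An element with $a\neq1$ has a unique fixed point, and the stabiliser of a point is abelian.

\begin{prop}\label{affine}
Let $(O,\tau)$ be $P$-simple, and suppose $\varphi:G\to\Aff(k)$ has non-abelian image. Then for some vertex $v$ the group $\pi_1(O_v)$ has a representation in $\Aff(k)$ with non-abelian image.
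\end{prop}

\begin{proof}
Let $\chi:G\to k^*$ be the linear part of $\varphi$. It is non-trivial. Suppose $\chi$ is trivial on $C_F$ and $W$ is a small side of $F$. Then $\chi$ is trivial on $\pi_1(W)$, so $\varphi(\pi_1W)$ consists of translations. Consequently $\varphi|_{\pi_1W}$ factors through $H_1(W)$, and
\begin{equation}\label{absorbed}
\varphi(\pi_1W)=\varphi(C_F).
\end{equation}

Remove all these small sides from $T$. What remains is an intersection of subtrees, and it contains every vertex on whose group $\chi$ is non-trivial. So it is a non-empty subtree $T_0$. By Lemma \ref{small}, $\chi$ is non-trivial on the group of every edge of $T_0$. By \eqref{absorbed}, the groups $\varphi(G_v)$ with $v\in T_0$ generate $\varphi(G)$.

One of these groups is non-abelian. This is clear if $T_0$ is a single vertex. Otherwise each of them contains an element with a unique fixed point, and adjacent ones share such an element. If all were abelian, they would all fix the same point, and $\varphi(G)$ would be abelian.

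Choose $v\in T_0$ with $\varphi(G_v)$ non-abelian. We check that $\varphi$ kills $K_F$ for every adjacent $F$. If $\chi$ is non-trivial on $C_F$, then the abelian group $\varphi(C_F)$ fixes a point. So $\varphi$ and $\chi$ have the same kernel on $C_F$, and this kernel contains $K_F$ because $K_F$ dies in $H_1(O)$.

If $\chi$ is trivial on $C_F$, then the side containing $v$ is not small, since $v$ was not removed. By Lemma \ref{small} the other side $W$ is small, and $F$ is not the exception to \eqref{ordinary}. Since $\varphi|_{\pi_1W}$ factors through $H_1(W)$, it kills $K_F$.
\end{proof}

\begin{prop}\label{homology}
Let $(O,\tau)$ be $P$-simple, with $O$ a manifold. Then for some vertex $v$ the orbifold $O_v$ is a manifold and $H_1(O_v)\cong H_1(O)$.
\end{prop}

\begin{proof}
For every edge of $T^\tau$ choose a small side, and orient the edge away from it. Let $v$ be a sink of this finite oriented tree. By Lemma \ref{small}, all adjacent sides $W$ facing away from $v$ are small. The injection of Lemma \ref{injects} is therefore onto. For each such $W$ we have $H^2(W)\cong H_1(W,\partial W)=0$, so $H_1(W)$ is torsion-free. Hence $K_F$ is generated by a primitive class for each boundary torus $F$, and the filling creates no singular circle.
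\end{proof}

\section{The geometry of the filled pieces}\label{geometry}

\begin{prop}\label{nonhyperbolic}
If $X_v$ is not hyperbolic and $(O_v,\tau_v)$ is $P$-simple, then $\pi_1(O_v)$ is abelian.
\end{prop}

\begin{proof}
In this proof $G$ and $\Gamma$ refer to the pair $(O_v,\tau_v)$. There is no essential representation in $SO(3)\subset P$.

We begin with the four closed geometries of Theorem \ref{geometrisation}. For $S^2\times\R$ and $\mathrm{Sol}$, the group $G$ maps onto $\Z$ or the infinite dihedral group, which is impossible for an odd orbifold. For $\R^3$, the linear holonomy $\Gamma\to SO(3)$ is essential, since a vector fixed by $G$ would make $H_1(G)$ infinite. For $S^3$, consider $\Gamma\subset SO(4)\to SO(3)\times SO(3)$. Neither projection is essential, so $G$ lies in a maximal torus of $SO(4)$ and is abelian.

Now let $X_v$ be Seifert fibred, with a $\tau_v$-invariant fibration. Its singular circles have odd order, so they are fibres, and its base has no mirrors. The closed surface obtained by capping off the base has trivial first cohomology with $\Z/2$ coefficients, because $G$ has. It is therefore a sphere. The regular fibre $h$ is central in $G$, and
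\[
G/\langle h\rangle=\Delta=\langle x_1,\dots,x_m\mid x_i^{a_i}=1,\ x_1\cdots x_m=1\rangle,\qquad 2\leq a_i\leq\infty.
\]
Here the $x_i$ encircle marked points of the sphere, which come from special fibres and from the fillings. A filling along the fibre slope gives $a_i=\infty$. If $m\leq2$, then $\Delta$ is cyclic and $G$ is abelian.

Suppose $m\geq3$. The map $\tau_v$ induces a homeomorphism $\sigma$ of the sphere with $\sigma^2=\mathrm{id}$, which permutes the marked points and preserves the $a_i$. We construct a representation $\Delta\to SO(3)$ without fixed point on $S^2$ whose conjugacy class is $\sigma$-invariant. By Lemma \ref{essential}(2), this is a contradiction.

Put $\alpha(a)=\pi\lfloor a/2\rfloor/a$ and $\alpha(\infty)=\pi/2$. These numbers lie in $[\pi/3,\pi/2]$, so any three of them are the side lengths of a non-degenerate triangle in $SU(2)=S^3$. Thus for any $a,b,c\geq 2$ there are non-commuting $U,V\in SU(2)$ such that $U$, $V$ and $UV$ have traces
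\[
2\cos\alpha(a),\qquad2\cos\alpha(b),\qquad2\cos\alpha(c).
\]
Their images in $SO(3)$ satisfy the relations of the $(a,b,c)$ triangle group.

If some set of three marked points is $\sigma$-invariant, kill the other generators and use such $U$ and $V$. An $SU(2)$-representation of a thrice-punctured sphere is determined up to conjugacy by its three boundary traces. Its class is therefore $\sigma$-invariant.

Otherwise $\sigma$ has two orbits consisting of two marked points each, with orders $a$ and $b$ say. Kill the other generators. The resulting quotient of $\Delta$ has index two in one of the groups
\begin{gather*}
\langle x,y,s,s'\mid x^a,\ y^b,\ s^2,\ s'^2,\ xyss'\rangle,\\
\langle x,y,s\mid x^a,\ y^b,\ s^2,\ [s,xy]\rangle,\qquad
\langle x,y,s\mid x^a,\ y^b,\ s^2=xy\rangle,
\end{gather*}
according as $\sigma$ is a rotation, a reflection or the antipodal map, and it contains $x$ and $y$. Send $x$ and $y$ to the images of $U$ and $V$ for the triple $(a,b,2)$, so that $xy$ becomes a half-turn. In the first group send $s$ to this half-turn and $s'$ to $1$. In the second send $s$ to $1$. In the third send $s$ to a square root of the half-turn. The restriction to the subgroup of index two has the required properties.
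\end{proof}

The next lemma is a form of Thurston's theorem that Dehn filling lowers volume. We include a proof because our fillings are orbifolds and need not be hyperbolic.

\begin{lemma}\label{volume}
If $X_v$ is hyperbolic with at least one cusp, then every hyperbolic piece of $O_v$ has volume less than $\vol(X_v)$.
\end{lemma}

\begin{proof}
Let $Z\to O_v$ be a manifold cover of finite degree $d$, and let $L\subset Z$ be the preimage of the filling cores. Then $Z\setminus L$ is hyperbolic of volume $d\vol(X_v)$. For large $N$, the orbifold $Z_N$ with underlying space $Z$ and cone order $N$ along $L$ is hyperbolic, with $\vol(Z_N)<d\vol(X_v)$; see \cite{Thurston,NZ}.

A manifold cover of $Z_N$ of degree $d'$ maps to $Z$ with degree $d'$. Writing $\|Z\|$ for the simplicial volume and $v_3$ for the volume of a regular ideal tetrahedron, we obtain
\[
v_3\|Z\|\leq\vol(Z_N)<d\vol(X_v).
\]
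By \cite{Gromov,Soma}, the left side is the total volume of the hyperbolic pieces of $Z$. This is $d$ times the corresponding total for $O_v$.
\end{proof}

\section{Solvable quotients}\label{descent}

\begin{theorem}\label{reduction}
Let $k$ be a field, and consider one of the following properties of an odd orbifold:
\begin{enumerate}
\item[(a)] its fundamental group has a representation in $\Aff(k)$ with non-abelian image;
\item[(b)] it is a manifold with non-cyclic first homology.
\end{enumerate}
If $(O,\tau)$ is $P$-simple and $O$ has the chosen property, then $O$ has a hyperbolic piece. Moreover, there is a $P$-simple odd pair $(O',\tau')$ such that $O'$ has the same property, $O'$ is closed hyperbolic, and $\tau'$ is an isometry.
\end{theorem}

\begin{proof}
By Proposition \ref{affine} or \ref{homology}, some $O_v$ has the chosen property. The pair $(O_v,\tau_v)$ is $P$-simple by Proposition \ref{transfer}. The group $\pi_1(O_v)$ is not abelian. This is clear for (a), and for (b) it holds because finite abelian fundamental groups of closed 3-manifolds are cyclic. By Proposition \ref{nonhyperbolic}, the piece $X_v$ is hyperbolic.

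If $X_v$ is closed, then $O_v=X_v$ and we are done. Otherwise we repeat the argument with $(O_v,\tau_v)$. By Lemma \ref{volume}, the hyperbolic pieces selected in successive steps have strictly decreasing volumes. The set of volumes of complete orientable hyperbolic 3-orbifolds is well ordered, by a theorem of Dunbar and Meyerhoff \cite{DM}. So the process stops.
\end{proof}

\begin{theorem}\label{solvable}
Let $Y$ be either a $\Z/2$-homology sphere without irreducible $SL(2,\C)$-representations, or the branched double cover of an $SL(2,\C)$-simple knot. Then every solvable quotient of $\pi_1(Y)$ is cyclic. Equivalently, $H_1(Y;\Z)$ is cyclic and the maximal abelian cover of $Y$ is an integer homology sphere.
\end{theorem}

\begin{proof}
By Lemma \ref{essential}, $Y$ belongs to a $PSL(2,\C)$-simple odd pair. A closed hyperbolic pair $(O',\tau')$ is never $PSL(2,\C)$-simple, because the holonomy of $O'/\tau'$ is essential. Put $G=\pi_1(Y)$. Theorem \ref{reduction} now shows that $H=G/G'$ is cyclic, and that every representation of $G$ in any $\Aff(k)$ has abelian image.

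The group $G'/G''$ is the first homology of the maximal abelian cover. Suppose it is non-zero. It then has a simple quotient as a $\Z[H]$-module. This quotient is a finite field $k$ on which $H$ acts through a character $\chi$. We obtain a quotient $E$ of $G$ with commutator subgroup $k$ and an exact sequence
\[
1\to k\to E\to H\to1.
\]
If $\chi$ is trivial, then $E$ is a central extension of a cyclic group. It is thus abelian, a contradiction. If $\chi$ is non-trivial, then $H^2(H;k_\chi)=0$ and the sequence splits. So $E$ has a non-abelian representation in $\Aff(k)$, which is again a contradiction. Hence $G'=G''$.
\end{proof}

\begin{corollary}
Let $K\subset S^3$ be a knot and let $p>0$ be odd. Unless $\prod_{\zeta^p=1}\Delta_K(\zeta)=\pm1$, every surgery $S^3_{p/q}(K)$ has an irreducible $SL(2,\C)$-representation.
\end{corollary}

\begin{proof}
The maximal abelian cover of the surgery has the same first homology as the $p$-fold cyclic branched cover of $K$. By Fox's formula, this group vanishes only if the product is $\pm1$.
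\end{proof}

\section{Consequences for instanton Floer homology}\label{floer}

Consider the following condition on an odd orbifold with fundamental group $G$:
\begin{equation}\label{acyclic}
H^1(G;\C_\chi)=0\quad\text{for every character }\chi:G\to\C^*.
\end{equation}
For trivial $\chi$ this is automatic. For non-trivial $\chi$, a cocycle is an affine representation with linear part $\chi$, and it is a coboundary exactly when its image is abelian. So \eqref{acyclic} is the negation of property (a) in Theorem \ref{reduction} for $k=\C$. In particular it holds for the manifolds of Theorem \ref{solvable}.

If $G$ acts on $\su(2)$ by rotations about a common axis, then $\su(2)=\R\oplus\C_\chi$. In that case \eqref{acyclic} gives $H^1(G;\su(2))=0$.

\begin{theorem}\label{Lspace}
Let $Y$ be a $\Z/2$-homology sphere with $\dim I^\#(Y;\C)>|H_1(Y;\Z)|$. Then there is an irreducible representation $\pi_1(Y)\to SL(2,\C)$.
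\end{theorem}

\begin{proof}
Suppose there is none. Then every $\rho:\pi_1(Y)\to SU(2)$ is abelian, and $H^1(Y;\su(2)_\rho)=0$ by \eqref{acyclic}. Baldwin and Sivek \cite[Section 4]{BS} prove that a rational homology sphere with these two properties satisfies $\dim I^\#(Y;\C)=|H_1(Y;\Z)|$.
\end{proof}

\begin{theorem}\label{knots}
If $K$ is $SL(2,\C)$-simple, then all its meridian-traceless $SU(2)$-representations are non-degenerate, and $I^\natural(K)\cong\Z^{\det(K)}$.
\end{theorem}

\begin{proof}
Let $\rho$ be a meridian-traceless $SU(2)$-representation, and let $m$ be a meridian. The adjoint action factors through $\Gamma=\pi_1(S^3\setminus K)/\langle\!\langle m^2\rangle\!\rangle$. Non-degeneracy is the vanishing of
\[
\ker\bigl(H^1(S^3\setminus K;\su(2)_\rho)\to H^1(m;\su(2)_\rho)\bigr)=H^1(\Gamma;\su(2)_\rho).
\]
This space injects into the cohomology of the index two subgroup $G=\pi_1(\Sigma_2(K))$. Since $\rho$ is abelian or binary dihedral, $G$ acts by rotations about a common axis. Hence the space vanishes by \eqref{acyclic}.

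By Klassen \cite{Klassen}, there are $n=(\det(K)-1)/2$ conjugacy classes of irreducible binary dihedral representations. When the irreducible meridian-traceless representations form $n$ non-degenerate classes, $I^\natural(K)$ is the homology of a free complex of rank $2n+1$, by Daemi and Scaduto \cite{DS}. Here this rank is $\det(K)$. On the other hand, the rank of $I^\natural(K)$ is at least the sum of the absolute values of the coefficients of $\Delta_K$ \cite{KM1,KM2,Lim}, and hence at least $\det(K)$. So the differential vanishes.
\end{proof}

These two proofs use only condition \eqref{acyclic} and the absence of further $SU(2)$-representations. Theorem \ref{reduction} for $P=SO(3)$ and $k=\C$ therefore gives the following.

\begin{theorem}\label{compact}
Let $Y$ be either a $\Z/2$-homology sphere without irreducible $SU(2)$-representations, or the branched double cover of an $SU(2)$-simple knot $K$. Suppose that one of the following holds:
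\begin{enumerate}
\item $Y$ has no hyperbolic piece;
\item every closed hyperbolic $SO(3)$-simple odd pair satisfies \eqref{acyclic}.
\end{enumerate}
Then $Y$ satisfies \eqref{acyclic}. In the first case $\dim I^\#(Y;\C)=|H_1(Y;\Z)|$, and in the second case $I^\natural(K)\cong\Z^{\det(K)}$. \qed
\end{theorem}

In the last sentence, the two cases are the two possibilities for $Y$. Condition (1) covers the knots $L(T(p,q),T(r,s))$, for which non-degeneracy was anticipated in \cite[Section 7]{Z1}.

\section{Discussion and questions}

Theorem \ref{solvable} is false for $SU(2)$. The knot $8_{18}$ is $SU(2)$-simple, and its branched double cover is hyperbolic and has only cyclic $SU(2)$-representations \cite{Cornwell,Z1}. The first homology of this cover is $\Z/3\oplus\Z/15$. So the hyperbolic alternative in Theorem \ref{reduction} does occur for property (b). Only property (a) over $\C$ matters for Floer homology.

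\begin{question}
Does every closed hyperbolic $SO(3)$-simple odd pair satisfy \eqref{acyclic}?
\end{question}

Theorem \ref{solvable} also fails for first homology of even order. Every $SL(2,\C)$-representation of $\R P^3\#\R P^3$ is central, while its fundamental group is infinite dihedral. Degenerate examples occur as well, among the Seifert manifolds over $S^2(2,4,4)$ and $S^2(3,3,3)$ studied in \cite{SZ}. An extension of Theorem \ref{Lspace} to even order would thus have to allow for degeneracy.

\begin{question}
Is every rational homology sphere without irreducible $SL(2,\C)$-representations an instanton L-space?
\end{question}

\begin{thebibliography}{99}
\bibitem{BS} J. Baldwin, S. Sivek, {\em Stein fillings and $SU(2)$ representations}, Geom. Topol. 22 (2018), 4307--4380.
\bibitem{Bascape} G. Bascap\`e, {\em Some knots with no $SU(2)$-abelian surgeries}, arXiv:2608.20551.
\bibitem{BLP} M. Boileau, B. Leeb, J. Porti, {\em Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.
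\bibitem{BMP} M. Boileau, S. Maillot, J. Porti, {\em Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15 (2003).
\bibitem{Cornwell} C. Cornwell, {\em Character varieties of knot complements and branched double-covers via the cord ring}, arXiv:1509.04962.
\bibitem{DS} A. Daemi, C. Scaduto, {\em Equivariant aspects of singular instanton Floer homology}, Geom. Topol. 28 (2024).
\bibitem{DM} W. Dunbar, G. R. Meyerhoff, {\em Volumes of hyperbolic 3-orbifolds}, Indiana Univ. Math. J. 43 (1994), 611--637.
\bibitem{GSZ} S. Ghosh, S. Sivek, R. Zentner, {\em Rational homology 3-spheres and $SL(2,\C)$ representations}, arXiv:2310.17965.
\bibitem{GSZ2} S. Ghosh, S. Sivek, R. Zentner, {\em Homology lens spaces and $SL(2,\C)$}, arXiv:2509.25019.
\bibitem{Gromov} M. Gromov, {\em Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.
\bibitem{Klassen} E. Klassen, {\em Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991), 795--828.
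\bibitem{KL} B. Kleiner, J. Lott, {\em Geometrization of three-dimensional orbifolds via Ricci flow}, Ast\'erisque 365 (2014), 101--177.
\bibitem{KM1} P. Kronheimer, T. Mrowka, {\em Instanton Floer homology and the Alexander polynomial}, Algebr. Geom. Topol. 10 (2010), 1715--1738.
\bibitem{KM2} P. Kronheimer, T. Mrowka, {\em Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011), 97--208.
\bibitem{Lim} Y. Lim, {\em Instanton homology and the Alexander polynomial}, Proc. Amer. Math. Soc. 138 (2010), 3759--3768.
\bibitem{Motegi} K. Motegi, {\em Haken manifolds and representations of their fundamental groups in $SL(2,\C)$}, Topology Appl. 29 (1988), 207--212.
\bibitem{Nagasato} F. Nagasato, {\em The structure of trace-free character varieties and its geometric applications}, arXiv:1708.00851.
\bibitem{NZ} W. Neumann, D. Zagier, {\em Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.
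\bibitem{SZ} S. Sivek, R. Zentner, {\em A menagerie of $SU(2)$-cyclic 3-manifolds}, Int. Math. Res. Not. (2022).
\bibitem{Soma} T. Soma, {\em The Gromov invariant of links}, Invent. Math. 64 (1981), 445--454.
\bibitem{Thurston} W. Thurston, {\em The geometry and topology of three-manifolds}, Princeton lecture notes (1979).
\bibitem{Z1} R. Zentner, {\em A class of knots with simple $SU(2)$-representations}, Selecta Math. 23 (2017), 2219--2242.
\bibitem{Z2} R. Zentner, {\em Integer homology 3-spheres admit irreducible representations in $SL(2,\C)$}, Duke Math. J. 167 (2018), 1643--1712.
\bibitem{Zhang} X. Zhang, {\em Remarks on $SU(2)$-simple knots and $SU(2)$-cyclic 3-manifolds}, preprint (2019).
\end{thebibliography}
\end{document}
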